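\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Test Martingales, Calibrators and One-Way Trading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The running supremum of a test martingale overstates the evidence against
a hypothesis. Shafer, Shen, Vereshchagin and Vovk proved that an
increasing function $f$ corrects the overstatement exactly when
$\int_0^1 f(1/u)\dd u\le1$, and they identified the best such functions.
We give a simpler proof. A trader who owns one share of the martingale
sells just enough, at each new record price, to keep her cash equal to
$f$ of the record. The amounts she sells are the areas of disjoint
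rectangles under the graph of $f(1/u)$, so she never runs out. We prove
the whole theorem, in both discrete and continuous time.

\medskip\noindent
\emph{Key words and phrases:} Calibration, evidence, martingales,
one-way trading.
\end{abstract}

\section{Introduction}\label{sec:intro}

A test martingale $(X_t)$ can be read as the price of a share that
starts at $1$ and is fairly priced if a given hypothesis is true. A high
price counts against the hypothesis. The record price $X^*_t$ counts for
less, because nobody knows at the time which record will be the last. An
increasing function $f$ is a \emph{martingale calibrator} if $f(X^*_t)$
can nevertheless be earned by fair betting: whatever $(X_t)$ may be,
some test martingale $(Y_t)$ stays at or above $f(X^*_t)$. The main
theorem of Shafer, Shen, Vereshchagin and Vovk (\cite{ssvv}, Theorem~4)
says that this happens precisely when the area
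\[
  I(f):=\int_0^1 f(1/u)\dd u
\]
is at most $1$.

Figure~\ref{fig:area} shows why this area is the relevant quantity. Buy
one share. Whenever your cash is less than $f(X^*_t)$, sell just enough
to make up the difference. To raise your cash from $k$ to $f(x)$ at the
price $x$, you must sell $(f(x)-k)/x$ of a share. This is the area of
the rectangle $(0,1/x]\times(k,f(x)]$. The rectangles for successive
sales are stacked on one another under the graph of $f(1/u)$. So if
$I(f)\le1$, one share covers all the sales, and your wealth is the
required $(Y_t)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=9cm,y=1.6cm]
  \filldraw[fill=black!12] (0,0) rectangle (1,0.5);
  \filldraw[fill=black!12] (0,0.5) rectangle (0.25,1);
  \filldraw[fill=black!12] (0,1) rectangle (0.0625,2);
  \draw[thick,domain=0.045:1,samples=150] plot (\x,{0.5/sqrt(\x)});
  \draw[->] (0,0)--(1.06,0) node[right] {$u$};
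  \draw[->] (0,0)--(0,2.45);
  \node at (0.45,1.05) {$f(1/u)$};
  \node[left] at (0,0.5) {$f(1)$};
  \node[left] at (0,1) {$f(4)$};
  \node[left] at (0,2) {$f(16)$};
  \node[below] at (0.0625,0) {$1/16$};
  \node[below] at (0.25,0) {$1/4$};
  \node[below] at (1,0) {$1$};
\end{tikzpicture}
\caption{Sales at the record prices $1$, $4$ and $16$ when
$f(x)=\sqrt{x}/2$. The height of each rectangle is the cash raised, and
its area is the fraction of the share sold.}\label{fig:area}
\end{figure}

In discrete time this is the entire proof of sufficiency. It uses no
stopping times, no maximal inequality and no representation of $f$ as a
mixture. Continuous time follows by sampling on finer and finer grids.

Section~\ref{sec:history} describes the earlier proofs and the origin of
the selling rule. Section~\ref{sec:prelim} fixes conventions,
Section~\ref{sec:main} states and proves the theorem, and
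Section~\ref{sec:examples} gives two examples.

\section{Some History}\label{sec:history}

Jean Ville \cite{ville} proved the maximal inequality
$\Prob\{X^*_\infty\ge c\}\le1/c$ in 1939. The proof in \cite{ssvv}
starts from this inequality, which is essentially the theorem for
functions $f$ consisting of a single step (see Section~\ref{sec:ville}).
It passes to general $f$ through a theorem on calibrating $p$-values
\cite{vovk}, proved there by stochastic ordering and the tail formula
for expectations. This gives $\E f(X^*_\infty)\le1$, and $(Y_t)$ is then
obtained by conditioning $f(X^*_\infty)$ on the past. We use none of
these three steps for our discrete-time construction. We borrow the last
one for continuous time and for the variants of the definition.

The simplest earlier proof we know is due to Philip Dawid and his
co-authors (\cite{insuring}, Theorem~1; streamlined in \cite{lookbacks},
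Section~2). It works in discrete time. One first reduces to a
right-continuous $f$ with $I(f)=1$. From the Lebesgue--Stieltjes measure
of $f$ one builds a measure $\mu$ such that
\begin{equation}\label{eq:mixture}
  f(x)=\int_{[1,x]}v\,\mu(\mathrm{d}v),
\end{equation}
and one checks by Fubini's theorem that $\mu$ has mass $1$. Finally, one
averages with respect to $\mu$ the strategies that sell everything when
the price first reaches $v$. Our proof dispenses with the reduction, the
measure, the family of strategies and the averaging. A second proof in
\cite{lookbacks} goes through tangents to concave functions and leads to
processes of Az\'ema--Yor form (see \cite{carraro}). In recent
statistical work martingale calibrators are called \emph{adjusters}
\cite{choe}, and the integral condition is still explained by mixing
thresholds (\cite{chugg}, Section~3).

The rule of selling just enough is not ours. It comes from the theory of
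online algorithms, where Ran El-Yaniv, Amos Fiat, Richard Karp and
G.~Turpin \cite{elyaniv} introduced it as the threat-based policy for
one-way trading. Closest to our argument is its treatment by Qiulin Lin
and co-authors (\cite{lin}, Section~7.1). Their prices lie in a bounded
interval, their trader keeps her revenue proportional to the record
price, and they show that her stock suffices by bounding the total sold.
What we add is the observation that, for an arbitrary increasing target
$f$, the corresponding bound is an immediate comparison of areas and
yields the calibration theorem. For the general practice of deriving
martingale inequalities from trading along a single path, see
\cite{acciaio}.

For necessity we use the all-or-nothing bets of \cite{insuring}. A
change of variable takes the place of the step-function approximation
and backward induction used there.

\section{Mathematical Preliminaries}\label{sec:prelim}

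We adopt the setting of \cite{ssvv}. Time is either $\{0,1,\ldots\}$ or
$[0,\infty)$. A \emph{test supermartingale} $(X_t,\F_t)$ is a
nonnegative supermartingale with $\E X_0\le1$, and a \emph{test
martingale} is a nonnegative martingale with $\E X_0=1$. In continuous
time, filtrations are complete and right-continuous, and almost all
paths are right-continuous. In discrete time we take the values to be
finite everywhere; an infinite value has probability zero and can be
replaced by $0$. The process is regarded as equal to $1$ before time
$0$, so its running supremum is
\[
  X^*_t:=\max\Bigl(1,\sup_{s\le t}X_s\Bigr),
  \qquad X^*_\infty:=\sup_t X^*_t .
\]
``Increasing'' is meant in the weak sense, and
$f(\infty):=\lim_{x\to\infty}f(x)$.

Apart from monotone convergence and the basic rules for conditional
expectations, we use two textbook facts about the martingale
$\E(Z\mid\F_t)$, where $Z$ is integrable. In continuous time it has a
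right-continuous version (\cite{dm}, VI.4). And if $Z$ is measurable
with respect to $\sigma(\bigcup_t\F_t)$, it converges to $Z$ almost
surely (L\'evy's law; \cite{meyer}, VI.6). The second fact is needed
only when $t=\infty$ is allowed in the definition below.

\section{Calibrating Running Suprema}\label{sec:main}

An increasing function $f\colon[1,\infty)\to[0,\infty)$ is a
\emph{martingale calibrator} if every test supermartingale $(X_t,\F_t)$,
on every probability space, admits a test supermartingale $(Y_t,\F_t)$
such that, almost surely,
\begin{equation}\label{eq:goal}
  Y_t\ge f(X^*_t)\quad\text{for all }t.
\end{equation}
It is \emph{admissible} if the only martingale calibrator $g\ge f$ is
$f$ itself.

The definition has 32 variants in \cite{ssvv}. Either process may be
required to be a martingale, either may be taken with its natural
filtration (augmented in continuous time), and \eqref{eq:goal} may
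include $t=\infty$. The proof covers all of them, in each time scale
separately.

\begin{theorem}[\cite{ssvv}, Theorem 4]\leavevmode
\begin{enumerate}
\item[(1)] The martingale calibrators are exactly the increasing
functions $f\colon[1,\infty)\to[0,\infty)$ with $I(f)\le1$.
\item[(2)] For every martingale calibrator $f$ there is an admissible
martingale calibrator $g\ge f$.
\item[(3)] The admissible martingale calibrators are exactly the
right-continuous ones with $I(f)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Sufficiency in discrete time.}
Let $I(f)\le1$, and let $(X_n,\F_n)$ be a test supermartingale. We may
assume $X_0=1$: otherwise put the value $1$ and the trivial
$\sigma$-algebra in front of the sequence, and drop the extra term of
$(Y_n)$ at the end. With $K_{-1}:=0$, define the cash, the amount sold,
the amount still held and the wealth by
\[
  K_n:=f(X^*_n),\qquad
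  w_n:=\frac{K_n-K_{n-1}}{X^*_n},\qquad
  H_n:=1-\sum_{i=0}^n w_i,\qquad
  Y_n:=K_n+H_nX_n .
\]
The number $w_n$ is the area of $(0,1/X^*_n]\times(K_{n-1},K_n]$. These
rectangles are disjoint, because $K_n$ increases with $n$. They lie
under the graph of $f(1/u)$, $0<u\le1$, because $u\le1/X^*_n$ implies
$f(1/u)\ge K_n$. So $\sum_{i\le n}w_i\le I(f)\le1$. Hence $H_n\in[0,1]$,
and \eqref{eq:goal} holds.

The cash changes only when $X_n=X^*_n$, so $K_n-K_{n-1}=w_nX_n$ for
every $n$. It follows that
\[
  Y_0=1,\qquad Y_n-Y_{n-1}=H_{n-1}(X_n-X_{n-1})\quad(n\ge1).
\]
Since $H_{n-1}$ is $\F_{n-1}$-measurable and lies in $[0,1]$,
$(Y_n,\F_n)$ is a test supermartingale.

\medskip
\emph{Sufficiency in continuous time, and for the variants.}
Let $I(f)\le1$, let $(X_t,\F_t)$ be a test supermartingale, and let
$M_j$ be the largest of $1$ and the values $X_{i/2^j}$, $i=0,\ldots,4^j$.
(In discrete time, let $M_j:=X^*_j$.) By right-continuity,
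$M_j\uparrow X^*_\infty$ almost surely. To allow for jumps of $f$, fix
$a>1$. The function $f_a(x):=f(ax)/a$ has
$I(f_a)=\int_0^{1/a}f(1/u)\dd u\le1$. The discrete case, applied to $f_a$
and the sampled process, therefore gives $\E f(aM_j)\le a$. Moreover,
$\lim_j f(aM_j)\ge f(X^*_\infty)$: if $X^*_\infty$ is finite then $aM_j$
eventually exceeds it, and otherwise both sides equal $f(\infty)$. Using
monotone convergence and then letting $a\downarrow1$, we get
\begin{equation}\label{eq:mean}
  \E f(X^*_\infty)\le1 .
\end{equation}

Put $Z:=f(X^*_\infty)+1-\E f(X^*_\infty)$ and $Y_t:=\E(Z\mid\F_t)$,
choosing a nonnegative right-continuous version. This is a test
martingale for $(\F_t)$, and hence for its natural filtration. For each
$t$ we have $Y_t\ge f(X^*_t)$ almost surely, because $f(X^*_t)$ is
$\F_t$-measurable and at most $Z$. One null set serves for all $t$: in
continuous time, let rational $q\downarrow t$ in
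$Y_q\ge f(X^*_q)\ge f(X^*_t)$. Finally, $Y_\infty=Z\ge f(X^*_\infty)$
almost surely. So $f$ satisfies every variant of the definition.

\medskip
\emph{Necessity.}
Fix $a>1$. On $(0,1]$ with Lebesgue measure, let $X_n(\omega):=a^n$ if
$\omega\le a^{-n}$ and $X_n(\omega):=0$ otherwise. This is a test
martingale: it starts at $1$, and until it vanishes it is multiplied at
each step by $a$ with probability $1/a$ and by $0$ otherwise. In
continuous time, use $X_{\lfloor t\rfloor}$. If $f$ satisfies any variant
of the definition, then $\E f(X^*_n)\le\E Y_n\le1$ for all $n$. For
$\omega\in(a^{-m-1},a^{-m}]$ and $n\ge m$ we have
$X^*_n(\omega)=a^m>1/(a\omega)$. So, by monotone convergence,
\[
  1\ge\E\lim_{n}f(X^*_n)
  \ge\int_0^{1/a}f\Bigl(\frac1{a\omega}\Bigr)\dd\omega
  =\frac{I(f)}a .
\]
Letting $a\downarrow1$ finishes part 1.

\medskip
\emph{Admissibility.}
Let $f$ be increasing and right-continuous, with $I(f)=1$. If $g\ge f$ is
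increasing and $g(x)>f(x)$ for some $x$, then $g>f$ on an interval
$[x,x+\varepsilon)$, and so $I(g)>1$. By part 1, $f$ is admissible.

Now let $f$ be any martingale calibrator, and put $g(x):=f(x+)+1-I(f)$,
where $f(x+)$ is the limit from the right. Then $g$ is increasing and
right-continuous, and $g\ge f$. Also $I(g)=1$, since $f$ has only
countably many jumps. So $g$ is admissible, which proves part 2. If $f$
is itself admissible, then $f=g$, which completes part 3.
\end{proof}

The discrete-time wealth $Y_n=K_n+H_nX_n$ is a martingale whenever
$(X_n)$ is, and it is computed from the observed path without reference
to $\Prob$. Like the process of \cite{insuring}, it therefore works
simultaneously for all probability measures under which $(X_n)$ is a
test supermartingale. Updating it takes one evaluation of $f$ and no
integration.

\section{Examples}\label{sec:examples}

\subsection{The Maximal Inequality}\label{sec:ville}

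Given $c\ge1$, let $f(x):=c$ for $x\ge c$ and $f(x):=0$ otherwise. Then
$I(f)=1$, the trader sells at most once, and \eqref{eq:mean} reads
$c\,\Prob\{X^*_\infty\ge c\}\le1$. Thus Ville's inequality, which the
original proof takes as given, is a special case of what we have proved.

\subsection{Comparison with a Mixture of Thresholds}

Let $f(x):=\sqrt{x}/2$, one of the admissible martingale calibrators
listed in \cite{ssvv}. The measure in \eqref{eq:mixture} has
$\mu((x,\infty))=1/(2\sqrt{x})$, and the mixture strategy holds
$\mu((X^*_n,\infty))$ of a share after time $n$. Suppose the price
follows the path of Figure~\ref{fig:area} and then collapses:
\[
\begin{array}{l|cccc}
  \text{price } X_n              & 1   & 4   & 16   & 0\\ \hline
  \text{cash } K_n               & 1/2 & 1   & 2    & 2\\
  \text{amount sold } w_n        & 1/2 & 1/8 & 1/16 & 0\\
  \text{amount held } H_n        & 1/2 & 3/8 & 5/16 & 5/16\\
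  \text{wealth } Y_n             & 1   & 5/2 & 7    & 2\\ \hline
  \text{amount held by the mixture} & 1/2 & 1/4 & 1/8 & 1/8
\end{array}
\]
Had the price jumped from $1$ straight to $16$, our trader would have
kept $13/32$ of her share instead of $5/16$. Her holding is thus not a
function of the record price alone, and so her strategy is not a mixture
of fixed thresholds for any choice of $\mu$.

\end{document}
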